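# A sharp Generalized Uncertainty Principle from three-dimensional Einstein gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a Generalized Uncertainty Principle in three dimensions from Einstein's equations, with no symmetry assumption and no free parameter. The localized system is a self-gravitating complex scalar field carrying $N$ quanta, treated semiclassically. Let $E$ be its energy above the anti-de Sitter vacuum, $J$ its angular momentum, and $\mathcal E=E-|J|/\ell$. Below the black hole threshold, its spread obeys $\Delta x\,\mathcal E\ge N\hbar\,\sinh\tau/\tau$, where $e^{-2\tau}=1-8G\mathcal E$. The leading correction to Heisenberg's relation is quadratic, and the minimal length is $4eNG\hbar$. The inequality is optimal at every energy for $\Lambda=0$, and asymptotically optimal for large anti-de Sitter radius $\ell$. We also give explicit states that violate the $3/2$-power relation previously inferred from the Bañados-Teitelboim-Zanelli horizon.

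## I. Introduction

Thought experiments with micro black holes suggest that gravity corrects Heisenberg's relation and sets a smallest resolvable length [1,2]. The corrected relation is known as the Generalized Uncertainty Principle (GUP), and is often encoded in a deformed commutator [3]. Its form is usually found by adding a gravitational radius to the wavelength of the probe.

Iorio, Lambiase, Pais and Scardigli [4] carried this programme to $d=3$. They took the horizon of the Bañados-Teitelboim-Zanelli (BTZ) black hole [5] as the gravitational radius, and found a correction of order $\Delta p^{3/2}$. Their argument is heuristic, assumes circular symmetry and no rotation, and leaves a free coefficient. They also noted that the exponent $3/2$ obstructs the usual passage to a commutator.

Later studies of deformed BTZ physics, such as [6], take the deformation as an input. Minimal distances have been obtained for point particles by quantizing their reduced phase space [7]. Bousso recovered Heisenberg's relation from light-sheets, in weak gravity and assuming the covariant entropy bound [8]. On the classical side, holonomy, spinor and flow methods give positive energy theorems in $d=3$, such as $E\ge|J|/\ell$ [9–12]. These theorems do not involve the number of quanta.

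Here we obtain a $d=3$ GUP as a theorem, at all orders in $G$. We combine the holonomy idea of Menotti and Seminara [9] with focusing on a light-sheet. To our knowledge, the resulting inequalities are new.

In Section II we state the localization problem. In Section III we bound the total curvature of a closed curve, and in Section IV we turn this into an inequality between size and particle number. Section V gives the GUP, and Section VI shows that it is sharp. Section VII treats the black hole regime, and the last Section collects our conclusions. We set $c=1$, use signature $(-++)$, and write $\ell_P=G\hbar$.

## II. Localization in the presence of $d=3$ gravity

The proposal of [4] is that a probe of energy $E$ resolves at best

$$
\delta x\simeq\frac{\hbar}{2E}+\beta\,\ell\sqrt{8GE},\qquad \Lambda=-1/\ell^2 .\tag{1}
$$

The minimum of this expression is $3(\beta^2\ell^2\ell_P)^{1/3}$. However, the vacuum has BTZ mass $M=-1/8G$, so no horizon exists until $E=M+1/8G$ reaches $1/8G$. This gap is recalled in [4], but does not enter (1). We therefore ask directly how small a state of given energy can be.

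Consider a smooth, oriented, globally hyperbolic region of a solution of

$$
G_{\mu\nu}-\ell^{-2}g_{\mu\nu}=8\pi G\,T_{\mu\nu},\qquad 0<\ell\le\infty .
$$

Let $\Sigma$ be a closed disc in a spacelike Cauchy surface of this region. We call its smooth boundary $\gamma$ the *hoop*, and make three assumptions.

**(A)** $T_{\mu\nu}$ obeys the dominant energy condition (DEC). The matter includes a complex scalar $\phi$, with conserved current $\mathcal J_\mu=-2\,\mathrm{Im}(\phi^*\partial_\mu\phi)$, and $T(k,k)\ge2|k^\mu\partial_\mu\phi|^2$ for every null $k$.

**(B)** $\phi=0$ on $\gamma$, and the charge $Q$ on $\Sigma$ satisfies $|Q|=N\hbar>0$.

**(C)** The future domain of dependence $D^+(\Sigma)$ is compact.

Assumption (A) holds for a minimally coupled scalar with any potential $V(|\phi|)\ge0$. Other matter obeying the DEC, such as a confining apparatus, may be added. Planck's constant enters only through (B), as in the semiclassical theory of boson stars [13].

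Assumption (C) says that light sent inward from the hoop closes up before meeting a singularity. By time reversal one may use $D^-(\Sigma)$ instead, so a regular past is enough.

The future boundary $\mathcal L$ of $D^+(\Sigma)$ is the *light-sheet*. We use the following standard facts about it.

- $\mathcal L$ is an achronal Lipschitz graph over $\Sigma$, ruled by the null geodesics that leave $\gamma$ orthogonally inward [14].
- Each ray stays on $\mathcal L$ until its first focal point or its first meeting with another ray [15].
- The affine parameter $\lambda_*>0$ at which this happens is a lower semicontinuous function on $\gamma$ [16].

Thus $\mathcal L$ is smooth where $\lambda<\lambda_*$. The endpoints have zero measure in $\mathcal L$, being the smooth image of the graph of $\lambda_*$.

Let the hoop have length $2\pi R$, and label its points by $\theta\in[0,2\pi]$, with arc length $R\,d\theta$. Let $r(\lambda,\theta)\,d\theta$ be the separation of neighbouring rays, so that $r(0,\theta)=R$. For a circle in flat space, $r$ is the distance from the centre. We shall see that $r$ decreases along each ray, so we can define the root-mean-square spread

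$$
(\Delta r)^2=\frac{\int_{\mathcal L}r^2|\phi|^2\,r\,dr\,d\theta}{\int_{\mathcal L}|\phi|^2\,r\,dr\,d\theta}.\tag{2}
$$

The hoop may be much larger than $\Delta r$.

## III. Total curvature of a closed curve in $d=3$

Define the vector product by $g(X\times Y,Z)=\epsilon(X,Y,Z)$, and write $\mathbf G,\mathbf T$ for the Einstein and stress tensors acting on vectors. In three dimensions the Riemann curvature is

$$
R(X,Y)Z=-\mathbf G(X\times Y)\times Z .
$$

Fix one of the two metric connections

$$
D_XZ=\nabla_XZ\pm\ell^{-1}X\times Z ,
$$

which are those of the Chern-Simons formulation [17]. By the Jacobi identity, the extra term adds $\ell^{-2}(X\times Y)\times Z$ to the curvature. The field equations then give

$$
R^D(X,Y)Z=-8\pi G\,\mathbf T(X\times Y)\times Z .\tag{3}
$$

A frame $F_a(\theta)$ along a curve, with constant inner products, has a *Darboux vector* $\Omega$, defined by $D_\theta F_a=\Omega\times F_a$. Suppose that the frame is extended over a surface by $D$-parallel transport in a second parameter $\lambda$. Then (3) yields

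$$
D_\lambda\Omega=-8\pi G\,\mathbf T(\partial_\lambda\times\partial_\theta).\tag{4}
$$

The DEC says that $-\mathbf T$ maps each causal cone into itself, where we count the zero vector as causal.

We orient discs so that $\epsilon(n,\partial_\varrho,\partial_\theta)>0$ in polar coordinates $(\varrho,\theta)$, for future timelike $n$. We call this sense of rotation anticlockwise, and write $|\Omega|^2=-g(\Omega,\Omega)$. The following bound, of Fenchel type, is a variant of the holonomy argument of [9].

**Lemma.** *Let $\mathcal D$ be an achronal Lipschitz graph over a smooth disc, smooth near its boundary $\Gamma$. Let $F$ be a periodic frame along $\Gamma$ that winds once anticlockwise relative to a frame defined on all of $\mathcal D$. If the Darboux vector of $F$ is future timelike, then*

$$
\oint_\Gamma|\Omega|\,d\theta\le2\pi .\tag{5}
$$

*Proof.* The null directions at a point form a circle. Relative to a moving frame, a parallel null direction moves clockwise if the Darboux vector is future causal, and anticlockwise if it is past causal.

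*Step 1: no parallel null direction turns by more than $2\pi$ relative to $F$.*

Suppose first that $\mathcal D$ is smooth. Transport a frame from the centre along the radii, and call the result $F^0$. Its Darboux vector $\Xi$ vanishes at the centre. By achronality, $\partial_\varrho\times\partial_\theta$ is past causal. Equation (4) and the DEC then make $\Xi$ past causal on $\Gamma$.

Hence the lifted angle of a parallel null direction, measured in $F^0$, satisfies $\alpha_0(2\pi)\ge\alpha_0(0)$. Its angle in $F$ is $\alpha=h_\theta(\alpha_0)$, where $h_\theta$ is an increasing diffeomorphism of $\mathbb R$. The winding assumption gives $h_{2\pi}=h_0-2\pi$, and so

$$
\alpha(2\pi)\ge\alpha(0)-2\pi .
$$

If $\mathcal D$ is only Lipschitz, mollify the graph away from $\Gamma$. The tangent vectors converge boundedly and almost everywhere, and the radial transports stay bounded. So $\Xi$ is past causal on $\Gamma$ up to an error that tends to zero in $L^1(d\theta)$, while $h_0'$ stays bounded. The last inequality therefore holds in the limit.

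*Step 2: integration in $SL(2,\mathbb R)$.*

Lift the parallel transport along $\Gamma$, written in the frame $F$, to real spinors:

$$
U'=\tfrac12\,\varepsilon A\,U,\qquad U(0)=1 .
$$

Here $\varepsilon$ is the rotation by $\pi/2$, and $A$ is symmetric with $\det A=|\Omega|^2$. We orient spinor space so that $A$ is positive.

Every spinor then turns strictly monotonically. A full turn of a null direction is a half turn of its spinor, so by Step 1 the total angle is at most $\pi$. For $0<\theta<2\pi$ we thus have $\det(\psi,U\psi)>0$ for all $\psi\ne0$. This means that

$$
U=\cos\sigma\;1+\sin\sigma\;\varepsilon S,\qquad 0<\sigma<\pi ,
$$

with $S$ symmetric, positive, and of unit determinant. Taking the trace of the equation for $U$, and using $\varepsilon A\varepsilon=-\mathrm{adj}\,A$, we find

$$
\sigma'=\tfrac14\,\mathrm{tr}\,(S\,\mathrm{adj}\,A)\ge\tfrac12\sqrt{\det A}.
$$

Since $\sigma$ stays in $(0,\pi)$, integration gives (5). ∎

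## IV. Focusing on the light-sheet and the hoop inequality

On the hoop, let $s$ be the unit tangent. Let $k,\bar k$ be the ingoing and outgoing future null normals, with $g(k,\bar k)=-2$. Any smooth normalization of $k$ is allowed. Our orientation gives $k\times s=k$. Write

$$
\nabla_\theta k=\zeta k-w\,s,\qquad \nabla_\theta\bar k=-\zeta\bar k+\bar w\,s .
$$

The Darboux vector of this frame for $D$ is $\Omega=\frac12(\bar wk+w\bar k)-(\zeta\mp R/\ell)\,s$. Its squared norm on the hoop is

$$
\kappa^2(\theta)=w\bar w-(\zeta\mp R/\ell)^2 .\tag{6}
$$

We call the hoop *elliptic* if $w>0$ and, for one choice of sign, $\kappa^2>0$ all along it. We assume this, fix that sign, and define the geometric mean

$$
y=\exp\Big(\frac1{2\pi}\oint\ln\kappa\,d\theta\Big).\tag{7}
$$

### Focusing along one ray

Transport the frame along the rays with $D$. Since $k\times k=0$, the vector $k=\partial_\lambda$ remains the affine tangent. Moreover $\partial_\theta=r\,s$ modulo $k$, so (4) becomes

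$$
D_\lambda\Omega=P\equiv-8\pi G\,r\,\mathbf Tk ,
$$

and $P$ is future causal.

Extend $w$ by $w=-g(\Omega,k)=-g(D_\theta k,s)$. The difference $D_\theta k-D_\lambda\partial_\theta$ is a torsion term proportional to $k$. Hence

$$
w=-\partial_\lambda r,\qquad \partial_\lambda w=-g(P,k)=8\pi G\,r\,T(k,k)\ge0 ,\tag{8}
$$

which is Raychaudhuri's equation. So $w$ stays positive, and $r$ is a good parameter on each ray, decreasing from $R$ to some $r_*(\theta)\ge0$. With a prime for $d/dr$ along the ray, (8) and (A) give

$$
\ln\frac{w(\lambda)}{w(0)}\ge16\pi G\int_{r(\lambda)}^Rr|\phi'|^2dr .\tag{9}
$$

Now decompose

$$
\Omega=\frac{|\Omega|^2}{2w}\,k+m .
$$

Then $g(m,m)=0$ and $g(m,k)=-w<0$, so $m$ is future null and $g(m,P)\le0$. It follows that

$$
\partial_\lambda|\Omega|^2=-2g(\Omega,P)\ge\frac{|\Omega|^2}{w}\,\partial_\lambda w .
$$

Thus $|\Omega|^2/w$ never decreases along a ray. In particular $\Omega$ stays future timelike, and by (9)

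$$
|\Omega|(\lambda,\theta)\ge\kappa(\theta)\exp\Big(8\pi G\int_{r(\lambda)}^Rr|\phi'|^2dr\Big).\tag{10}
$$

### Summing over the rays

By lower semicontinuity, there are smooth functions $0<\lambda_n(\theta)<\lambda_*(\theta)$ that increase pointwise to $\lambda_*$. Each cut $\lambda=\lambda_n(\theta)$ bounds an inner disc of $\mathcal L$.

The transported frame is parallel in $\lambda$, so its Darboux vector along the cut is $\Omega(\lambda_n(\theta),\theta)$. Relative to a frame on the contractible set $D^+(\Sigma)$, it winds once along $\gamma$, because $\gamma$ bounds $\Sigma$. By continuity it also winds once along the cut.

The Lemma therefore applies. Inserting (10) and using monotone convergence, we obtain

$$
\oint\kappa(\theta)\exp\Big(8\pi G\int_{r_*}^Rr|\phi'|^2dr\Big)d\theta\le2\pi .
$$

Jensen's inequality then gives

$$
\ln\frac1y\ge4G\,\mathcal I,\qquad \mathcal I\equiv\int_{\mathcal L}|\phi'|^2\,r\,dr\,d\theta .\tag{11}
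$$

### Bringing in the charge

By (C) and current conservation, all the charge crosses $\mathcal L$:

$$
Q=\int_{\mathcal L}\mathcal J_\mu k^\mu\,r\,d\lambda\,d\theta=2\int_{\mathcal L}\mathrm{Im}(\phi^*\phi')\,r\,dr\,d\theta .
$$

Take a real constant $\omega$ with the sign of $Q$, and a function $v(r)\ge0$. We have the identity

$$
r|\phi'+(v-i\omega)\phi|^2=r|\phi'|^2-2\omega r\,\mathrm{Im}(\phi^*\phi')+(rv|\phi|^2)'-W|\phi|^2 ,\tag{12}
$$

where $W=(rv)'-r(v^2+\omega^2)$. Integrate it along each ray. The total derivative gives zero at $r=R$, by (B), and a non-positive term at $r_*$. Hence

$$
\mathcal I\ge|\omega|N\hbar+\int_{\mathcal L}W|\phi|^2dr\,d\theta .
$$

Two choices remove the last integral.

- For $v=\omega^2r$ we have $W=r\omega^2(1-\omega^2r^2)$. By (2), the integral vanishes when $|\omega|=1/\Delta r$.
- For $v=|\omega|J_1(|\omega|r)/J_0(|\omega|r)$, Bessel's equation gives $W=0$. This choice is admissible for every $|\omega|<j/R$, where $j\simeq2.4048$ is the first zero of $J_0$.

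Combining these with (11), we have proved the following.

**Theorem.** *Under (A)–(C), every elliptic hoop has $y<1$ and satisfies*

$$
\Delta r\ge\frac{4N\ell_P}{\ln(1/y)},\qquad R\ge\frac{4jN\ell_P}{\ln(1/y)} .\tag{13}
$$

No symmetry or slicing condition has been used, and the hoop may have any shape.

## V. BTZ exterior, minimal length and the GUP

Let the hoop be a circle $r=R$ of the vacuum exterior

$$
ds^2=-f^2dt^2+\frac{dr^2}{f^2}+r^2\Big(d\theta-\frac{4GJ}{r^2}dt\Big)^2,\qquad f^2=-8GM+\frac{r^2}{\ell^2}+\frac{16G^2J^2}{r^2}.
$$

The interior remains arbitrary. With the null normals adapted to the slice $t=$ const, one finds $w=\bar w=f(R)$ and $|\zeta|=4G|J|/R$. So the two values of (6) are $-8G(M\mp J/\ell)$. Taking the larger one,

$$
y^2=1-8G\mathcal E,\qquad \mathcal E=E-\frac{|J|}{\ell},\qquad E=M+\frac1{8G}.
$$

The hoop is elliptic exactly when $\mathcal E<1/8G$, which we assume in this Section. The Theorem then reads

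$$
E-\frac{|J|}{\ell}\ge\frac1{8G}\left[1-\exp\Big(-8N\ell_P\max\Big\{\frac1{\Delta r},\frac jR\Big\}\Big)\right].\tag{14}
$$

This strengthens $E\ge|J|/\ell$ by an explicit cost of localization.

We now convert $r$ into the distance inferred from outside. For $J=0$ the exterior is a cone. It takes the standard anti-de Sitter form in the coordinates $x=r/y$, $yt$ and $y\theta$. Two ingoing rays therefore subtend the angle $y\,d\theta$ at its apex. Where their separation is $r\,d\theta$, an outside observer assigns them the parallax distance $r/y$.

Accordingly, for any elliptic hoop we define

$$
\Delta x=\frac{\Delta r}{y},\qquad \delta x=\frac Ry .
$$

For $\Lambda=J=0$, $\delta x$ is simply the radius of curvature of the hoop.

Put $\tau=\ln(1/y)$, so that $8G\mathcal E=1-e^{-2\tau}$. Then (13) becomes our GUP in $d=3$:

$$
\boxed{\;\Delta x\;\mathcal E\ge N\hbar\,\frac{\sinh\tau}{\tau},\qquad \delta x\;\mathcal E\ge jN\hbar\,\frac{\sinh\tau}{\tau},\qquad \tau=-\tfrac12\ln(1-8G\mathcal E).\;}\tag{15}
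$$

The lower bounds on $\Delta x$ and $\delta x$ diverge both as $\mathcal E\to0$ and at the threshold. Since $y\ln(1/y)\le1/e$, we obtain the minimal lengths

$$
\Delta x\ge4e\,N\ell_P\simeq10.87\,N\ell_P,\qquad \delta x\ge4ej\,N\ell_P\simeq26.15\,N\ell_P .\tag{16}
$$

The minimum lies at $8G\mathcal E=1-e^{-2}$. The constants do not depend on $\ell$, on $J$, or on the potential, and (16) holds for every elliptic hoop.

To compare with [4], take $N=1$ and $J=0$, and adopt their dictionary $\Delta p=E$. From $\tau\ge4GE$ and $\sinh\tau/\tau\ge1+\tau^2/6$ we get

$$
\Delta x\,\Delta p\ge\hbar\left[1+\tfrac83\,(G\,\Delta p)^2\right].\tag{17}
$$

The prefactor is $\hbar$ rather than $\hbar/2$ because $\Delta x$ is a radial spread in a plane. The correction has the quadratic form associated with the commutator of [3], and its coefficient is fixed.

Two remarks are needed. First, the minimal length concerns $\Delta x$ and $\delta x$. At $\Lambda=0$ the circumference can shrink to zero as $y\to0$, while $\delta x$ diverges. Second, (17) uses the BTZ energy, as [4] does. In terms of the deficit-angle mass $(1-y)/4G$, the same bound (13) has a linear first correction.

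## VI. States of best localization

### Vanishing cosmological constant

Take a free massless field and $\Lambda=0$. Every smooth circular solution of the flat wave equation gives a globally regular Einstein-Rosen spacetime [18,19],

$$
ds^2=e^{B}(-dt^2+dr^2)+r^2d\theta^2 ,
$$

$$
\partial_rB=16\pi Gr\,(|\partial_t\phi|^2+|\partial_r\phi|^2),\qquad \partial_tB=32\pi Gr\,\mathrm{Re}(\partial_t\phi^*\partial_r\phi),
$$

with $B=0$ on the axis. Place the hoop at $r=-t=R$. The light-sheet is the cone $t=-r$, so (C) holds.

On the hoop $y^2=e^{-B}$, and along the cone $dB/dr=16\pi Gr|\phi'|^2$. Therefore (11) is an equality for all these solutions.

**The hoop radius.** Choose the standing wave $\phi=a\,e^{-i\omega t}J_0(\omega r)$, studied by Russo [19], with $\omega=j/R$. On the cone, the left side of (12) vanishes for the second choice of $v$. So $\mathcal I=jQ/R$, and the second inequality in (13) is an equality. Varying $a$ and $R$ gives every $Q>0$ and every $y\in(0,1)$.

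**The spread.** Prescribe on the cone the entire function

$$
u(r)=a\,\Big(1-\frac{r^2}{R^2}\Big)\exp\Big(\frac{ir}{b}-\frac{r^2}{2b^2}\Big)=\sum_nu_nr^n ,
$$

with $a,b>0$. These data are realized by the superposition of plane waves

$$
\phi=\frac1\pi\int_0^\pi\chi(t+r\cos\alpha)\,d\alpha,\qquad \chi(z)=\sum_n\frac{u_n(-z)^n}{c_n},\qquad c_n=\frac1\pi\int_0^\pi(1-\cos\alpha)^nd\alpha .
$$

Since $c_n\ge1$, $\chi$ is entire and $\phi$ is smooth. As $R\to\infty$,

$$
\mathcal I\to2\pi a^2,\qquad Q\to2\pi a^2b,\qquad \Delta r\to b .
$$

So the first inequality in (13) is approached for every $Q$ and $y$. Hence, at $\Lambda=0$, neither (15) nor (16) can be improved, and the coefficient $8/3$ in (17) is optimal.

### Negative cosmological constant

Consider circular initial data with metric $dr^2/\mu+r^2d\theta^2$ and normal derivative $n^\mu\partial_\mu\phi=\sqrt\mu\,\Pi$. Let $K_{rr}$ be the only nonzero component of the extrinsic curvature. The momentum constraint fixes it algebraically. The Hamiltonian constraint reads

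$$
\partial_r\mu=\frac{2r}{\ell^2}-\mu\,\partial_rB,\qquad B(r)=16\pi G\int_0^r\big(|\Pi|^2+|\partial_\rho\phi|^2\big)\rho\,d\rho .
$$

Its regular solution is

$$
\mu(r)=e^{-B(r)}+\frac2{\ell^2}\int_0^re^{B(\rho)-B(r)}\rho\,d\rho>0 .\tag{18}
$$

The charge $Q=-4\pi\int\mathrm{Im}(\phi^*\Pi)\,r\,dr$ does not depend on $\ell$. The hoop has $J=0$ and $-8GM=\mu(R)-R^2/\ell^2$.

Take $\phi$ and $\Pi=\partial_t\phi$ from either of the solutions above. The data then depend smoothly on $\ell^{-2}$. By Cauchy stability on compact sets [14], (C) holds for large $\ell$, and $y$ and $\Delta r$ tend to their $\Lambda=0$ values. Thus no bound independent of $\ell$ improves on (15).

For the standing wave, (18) gives the explicit estimate

$$
e^{-8jN\ell_P/R}-\frac{R^2}{\ell^2}\le y^2\le e^{-8jN\ell_P/R}.
$$

For fixed $N$, the minimal $\delta x$ in (16) is therefore attained up to a relative error $O(\ell_P^2/\ell^2)$.

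These states also test (1). Take $N=1$ and $R=4j\ell_P$. As $\ell/\ell_P\to\infty$, $\delta x$ tends to $4ej\,\ell_P$. The proper radius $\int_0^Rdr/\sqrt\mu$ is at most $Re^{B(R)/2}=4ej\,\ell_P$, and $R$ is smaller still. For any fixed $\beta>0$ and large $\ell$, all three lengths lie far below $3(\beta^2\ell^2\ell_P)^{1/3}$. So (1) is not a lower bound on localization in this theory.

## VII. Black hole regime, and the BTZ temperature and entropy

For $M>0$ and $J=0$, an untrapped circle of the exterior must have

$$
R>r_+=\ell\sqrt{8GE-1}.\tag{19}
$$

We now show that the constraint equations impose nothing more. Fix $M>0$, any $N$, and any $R>r_+$.

Place smooth data of charge $N\hbar$ inside a radius $r_0<r_+$. By (18), the mass $M_0$ outside this core satisfies

$$
8GM_0=\frac{r_0^2}{\ell^2}-\mu(r_0)<\frac{r_+^2}{\ell^2},
$$

so $M_0<M$. Add to $\phi$ a real smooth bump $a\,\eta(r)$, nonzero exactly on $(r_0,R)$, and keep $\Pi=0$ there. This adds no charge.

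As $a\to\infty$, we have $B(R)-B(r)\to\infty$ for every $r<R$. Then $\mu(R)\to0$ by (18), and the mass tends to $R^2/8G\ell^2>M$. So some finite $a$ gives exactly the mass $M$.

The resulting data are smooth, are exactly BTZ outside $R$, and contain no trapped or marginally trapped circle. At the level of initial data, the bound (19) is thus optimal and has no additive $\hbar/M$ term. We make no claim that these data satisfy (C).

Finally, Ref. [4] converts its GUP into corrections to the Hawking temperature $T_H$ and the entropy $S_{BH}$. It does so by identifying the energy uncertainty of an emitted quantum with $k_BT$. That step is heuristic, and our Theorem does not justify it. If one accepts it, (17) replaces the $3/2$-power corrections by the parameter-free estimates

$$
T\simeq T_H\left[1+\tfrac83(Gk_BT_H)^2\right],\qquad S\simeq S_{BH}\left[1-\tfrac89(Gk_BT_H)^2\right].
$$

The second follows from $dS=dE/T$ and $S_{BH}\propto T_H$.

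## VIII. Perspectives and Conclusions

In three dimensions a GUP follows from the field equations, the DEC and the quantization of charge. The relation (15) needs no symmetry, includes rotation, and has optimal constants. Its minimal length is Planckian and does not grow with $\ell$.

The mechanism differs from horizon formation. Localization costs gradient energy, which closes up the exterior cone and magnifies all distances inferred from outside. The BTZ horizon takes over only above the threshold, through (19).

The result has limits. It is semiclassical, so it ignores fluctuations of the geometry and quantum violations of the DEC. For $N$ of order one it is a statement about a self-gravitating wave function. It relates spread to energy, and we have not derived an operator algebra. For sizes comparable to $\ell$ the bounds remain valid, but we have not shown them to be optimal.

Two problems follow naturally. One is to find the exact bound at finite $\ell$, where boson stars are the obvious candidates for equality. The other is to replace the DEC by a quantum energy inequality on the light-sheet.
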